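\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The centered maximal operator]{Finite Besicovitch families and the centered maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We give a short proof of a theorem of J. M. Aldaz: in every metric space, the best weak type $(1,1)$ bound for the centered maximal operator that is uniform in the measure equals the Besicovitch constant. The proof needs no discretization of the measure, no approximation of the function, and no $\tau$-additivity. Balls are selected greedily, and a single inequality shows both that the selection stops and that the weak type bound holds.
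\end{abstract}

\maketitle

\section{Introduction}

Weak type bounds for the centered maximal operator $M_\mu$ are usually derived from a covering theorem. J. M. Aldaz showed in \cite{Al} that the bounds which hold uniformly in $\mu$ are determined by a constant whose definition involves only intersections of balls.

\begin{definition} Let $(X,d)$ be a metric space. A {\em Besicovitch family} is a collection of balls to which centers and radii can be assigned so that no ball contains the center of another. The {\em Besicovitch constant} $L(X,d)\in[1,\infty]$ is the supremum of $\sum_{B\in\mathcal{C}}\mathbf{1}_B(y)$ over all points $y\in X$ and all Besicovitch families $\mathcal{C}$. When it is finite, $X$ is said to have the {\em Besicovitch intersection property}.
\end{definition}

Our purpose is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 1.2]{Al}}]\label{main} For every metric space $(X,d)$,
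$$
L(X,d)=\sup_\mu \|M_\mu\|_{L^1\to L^{1,\infty}},
$$
where $\mu$ ranges over the $\tau$-additive, locally finite Borel measures on $X$.
\end{theorem}

For norms on $\mathbb{R}^d$, this theorem turns results on kissing numbers into sharp maximal inequalities, cf. \cite[Section 3]{Al}.

The difficulty lies in bounding $M_\mu$ from above. If the centers of a finite collection of balls are to be covered, it suffices to pick, repeatedly, a ball of largest radius among those whose center is still uncovered. The outcome is a Besicovitch family. But in an infinite collection there may be no largest radius, and the process may never end. In fact, the Besicovitch intersection property does not imply the conclusion of the Besicovitch covering theorem, cf. \cite[Example 3.4]{LeRi}.

The proof in \cite{Al}, which is the only one we know of in the literature, deals with this by changing the measure. The operator is localized, the function is truncated and replaced by a simple one, and $\tau$-additivity provides finitely many small balls that nearly fill the level set. Then $\mu$ is replaced by Dirac deltas placed in the atoms of a suitable finite algebra, and the old and new maximal functions are compared, cf. \cite[Lemmas 2.7--2.9 and Theorem 2.10]{Al}. Only after this is the selection carried out.

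Here we keep both $\mu$ and $f$, and go directly to the selection. We allow only $n$ different radii, so a largest one always exists, and only balls $B$ for which $\int_B|f|\,d\mu$ exceeds $t\mu(B)$ by at least $1/n$. After $k$ steps,
$$
\frac{k}{n}+t\,\mu(B_1\cup\dots\cup B_k)\le L(X,d)\,\|f\|_1 .
$$
The first term forces the process to stop, and the second gives the weak type bound as $n\to\infty$.

Several ingredients are not new. The selection rule is classical; for finite collections it is used in \cite[Lemma 2.6]{Al} and \cite[Section 2]{Ho}. Passing to rational radii, and then to finitely many, is a standard device. The earlier work closest to this step is that of P. Assouad and T. Quentin de Gromard \cite{AsQu}, who, following D. Preiss, obtain differentiation theorems from a covering property for balls whose radii belong to a decreasing sequence. One could also reach Theorem \ref{main} through a covering lemma of that type, by applying Zorn's lemma at each radius and then checking that the resulting family is countable. What we add is the margin $1/n$, which removes both steps: the only Besicovitch families that appear are finite. Finally, the example giving the lower bound is Aldaz's, from \cite[Lemma 2.6]{Al}. We include its verification, so no result from these papers is assumed below.

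\section{Definitions and proof of the main result}

Metric spaces are nonempty and radii are positive. The balls $B(x,r)$ may be taken to be all open, $\{y: d(x,y)<r\}$, or all closed, $\{y: d(x,y)\le r\}$. The proof covers both conventions.

\begin{definition} A Borel measure on $X$ is {\em locally finite} if every ball has finite measure. It is {\em $\tau$-additive} if the measure of any union of open sets is the supremum of the measures of its finite subunions.
\end{definition}

\begin{definition} Given a nonzero, locally finite Borel measure $\mu$ and $f\in L^1(\mu)$, the {\em centered maximal function} of $f$ is
$$
M_\mu f(x):=\sup_{\{r>0\,:\,\mu (B(x,r))>0\}}\frac{1}{\mu (B(x,r))}\int_{B(x,r)}|f|\,d\mu .
$$
We write $\|M_\mu\|_{L^1\to L^{1,\infty}}$ for the least constant $C$ such that $t\,\mu\{M_\mu f>t\}\le C\|f\|_1$ for all $f\in L^1(\mu)$ and all $t>0$, and set it equal to $\infty$ if there is no such constant.
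\end{definition}

We record a standard fact, which takes care of measurability and allows us to use rational radii.

\begin{lemma}\label{cont} Let $\sigma$ be a locally finite Borel measure on $X$. Then $\sigma(B(x,r))$ is a Borel function of $x$. As a function of $r$, it is left continuous if balls are open, and right continuous if they are closed.
\end{lemma}

\begin{proof} As $\delta\downarrow 0$, we have $B(x,r-\delta)\uparrow B(x,r)$ for open balls and $B(x,r+\delta)\downarrow B(x,r)$ for closed balls, which gives the assertion about $r$. Since
$B(x,r-\delta)\subset B(z,r)\subset B(x,r+\delta)$ whenever $d(x,z)<\delta<r$, it follows that $x\mapsto\sigma(B(x,r))$ is lower semicontinuous in the first case, and upper semicontinuous in the second.
\end{proof}

We prove Theorem \ref{main} in the following form.

\begin{theorem}\label{equiv} For a metric space $(X,d)$ and a constant $0<C<\infty$, these conditions are equivalent:

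1) $L(X,d)\le C$.

2) $\|M_\mu\|_{L^1\to L^{1,\infty}}\le C$ for every nonzero, locally finite Borel measure $\mu$.

3) $\|M_\mu\|_{L^1\to L^{1,\infty}}\le C$ for every finite sum $\mu$ of positively weighted Dirac deltas.
\end{theorem}

\begin{proof} We begin with 1) $\implies$ 2). Fix $f\in L^1(\mu)$ and $t>0$, and let $q_1,q_2,\dots$ be an enumeration of the positive rationals. Call a pair $(x,r)$ {\em $n$-admissible} if $r\in\{q_1,\dots,q_n\}$ and
\begin{equation}\label{adm}
\frac1n+t\,\mu(B(x,r))\le\int_{B(x,r)}|f|\,d\mu .
\end{equation}
Let $E_n$ be the set of points $x$ such that $(x,r)$ is $n$-admissible for some $r$. By Lemma \ref{cont}, applied to $\mu$ and to $|f|\,d\mu$, each $E_n$ is a Borel set. Now $M_\mu f(x)>t$ precisely when $t\,\mu(B(x,r))<\int_{B(x,r)}|f|\,d\mu$ for some $r$, and by the same lemma $r$ can be taken to be rational. Hence
$$
E_n\uparrow\{M_\mu f>t\},
$$
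and it suffices to show that $t\,\mu(E_n)\le C\|f\|_1$ for each fixed $n$.

Choose balls $B_j=B(x_j,r_j)$, $j=1,2,\dots$, as follows. If $E_n\subset\bigcup_{i<j}B_i$, stop. Otherwise, among the $n$-admissible pairs $(x,r)$ with $x\notin\bigcup_{i<j}B_i$, let $(x_j,r_j)$ be one with largest radius. Such a pair exists, since there are only $n$ possible radii.

If $i<j$, the pair $(x_j,r_j)$ was available at step $i$, so $r_j\le r_i$. Also $x_j\notin B(x_i,r_i)$, and therefore $x_i\notin B(x_j,r_i)\supset B_j$. Thus, after any number $k$ of steps, $B_1,\dots,B_k$ are distinct and form a Besicovitch family, so $\sum_{j=1}^k\mathbf{1}_{B_j}\le C$. Adding the inequalities (\ref{adm}) for these balls, we get
\begin{equation}\label{key}
\frac kn+t\,\mu\Big(\bigcup_{j=1}^k B_j\Big)\le\int\Big(\sum_{j=1}^k\mathbf{1}_{B_j}\Big)|f|\,d\mu\le C\|f\|_1 .
\end{equation}
In particular $k\le nC\|f\|_1$, so the process stops. When it does, the selected balls cover $E_n$, and (\ref{key}) yields $t\,\mu(E_n)\le C\|f\|_1$.

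The implication 2) $\implies$ 3) is trivial.

For 3) $\implies$ 1), note first that $C\ge1$, as is seen by taking $\mu$ to be one Dirac delta and $f=1$. So it is enough to show that if a point $y$ belongs to $N$ distinct balls $B(x_1,r_1),\dots,B(x_N,r_N)$ of a Besicovitch family, with $2\le N<\infty$, then $N\le C$. Each $x_i$ lies in its own ball and in none of the others, so the points $y,x_1,\dots,x_N$ are distinct. Given $c>0$, let
$$
\mu:=c\,\delta_y+\sum_{i=1}^N\delta_{x_i}\qquad\mbox{and}\qquad f:=c^{-1}\mathbf{1}_{\{y\}} .
$$
We have $\|f\|_1=1$ and $\mu(B(x_i,r_i))=1+c$, whence $M_\mu f(x_i)\ge 1/(1+c)$ for every $i$. It follows that $tN\le t\,\mu\{M_\mu f>t\}\le C$ whenever $0<t<1/(1+c)$. Letting $t\uparrow 1/(1+c)$ and then $c\downarrow0$, we obtain $N\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Denote the supremum by $S$. If $L(X,d)<\infty$, then 1) $\implies$ 2) gives $S\le L(X,d)$. The measures in 3) are locally finite and $\tau$-additive, so if $S<\infty$, then 3) $\implies$ 1) gives $L(X,d)\le S$. Each of these inequalities is obvious when its right hand side is infinite.
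\end{proof}

\section{Consequences for discrete measures and for open and closed balls}

Two auxiliary results from \cite{Al} can now be read off from Theorem \ref{equiv}. The first is the discretization theorem on which the original proof rests.

\begin{corollary}[{cf. \cite[Theorem 2.10]{Al}}] If $\|M_\mu\|_{L^1\to L^{1,\infty}}>C>0$ for some locally finite Borel measure $\mu$ on $X$, then the same inequality holds for some finite sum of weighted Dirac deltas.
\end{corollary}

\begin{proof} This is the contrapositive of 3) $\implies$ 2).
\end{proof}

\begin{corollary}[{cf. \cite[Proposition 2.4]{Al}}] Open and closed balls yield the same value of $L(X,d)$.
\end{corollary}

\begin{proof} An open ball is the union of an increasing sequence of concentric closed balls, and a closed ball is the intersection of a decreasing sequence of concentric open balls. Hence both conventions define the same operator $M_\mu$, and Theorem \ref{main} has been proved for each of them.
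\end{proof}

\begin{remark} By Theorem \ref{equiv}, the hypothesis of $\tau$-additivity can be deleted from Theorem \ref{main}. The gain in generality is slight, since it is consistent with ZFC that all locally finite Borel measures on metric spaces are $\tau$-additive, cf. \cite[Section 3]{Al1}.
\end{remark}

\begin{thebibliography}{AsQu}

\bibitem[Al]{Al} J. M. Aldaz, {\em Kissing numbers and the centered maximal operator.} arXiv:1811.10478.

\bibitem[Al1]{Al1} J. M. Aldaz, {\em Boundedness of some convolution-type operators on metric measure spaces.} arXiv:2403.10437.

\bibitem[AsQu]{AsQu} P. Assouad and T. Quentin de Gromard, {\em Recouvrements, d\'erivation des mesures et dimensions.} Rev. Mat. Iberoamericana 22 (2006), no. 3, 893--953.

\bibitem[Ho]{Ho} M. Hochman, {\em A ratio ergodic theorem for multiparameter non-singular actions.} arXiv:0901.3605.

\bibitem[LeRi]{LeRi} E. Le Donne and S. Rigot, {\em Besicovitch Covering Property on graded groups and applications to measure differentiation.} J. Reine Angew. Math. 750 (2019), 241--297.

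\end{thebibliography}

\end{document}
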